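\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Strichartz estimates for generalized Laguerre operators]
{A Short Proof of the Strichartz Estimates for the $(k,a)$-Generalized Laguerre Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Taira and Tamori for the
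operators $a^{-1}(-|x|^{2-a}\Delta_k+|x|^a)$ and $|x|^{2-a}\Delta_k$, where
$\Delta_k$ is the Dunkl Laplacian. The Bessel--Gegenbauer series in the propagator
is written as the integral of an elementary function over a horizontal line. For a
suitable height of the line, the triangle inequality gives all the required bounds.
No stationary phase argument and no large-order asymptotics of special functions
are used.
\end{abstract}

\subjclass[2020]{35Q41, 33C10, 22E45}
\maketitle

\section{Introduction}

Solutions of the free Schr\"odinger equation on $\R^n$ satisfy
\[
\|e^{it\Delta}u\|_{L^p(\R;L^q(\R^n))}\le C\|u\|_{L^2(\R^n)}
\]
whenever $p,q\ge2$, $2/p+n/q=n/2$ and $(p,q,n)\ne(2,\infty,2)$. This family of
inequalities goes back to Strichartz~\cite{St}. Keel and Tao~\cite{KT} derived all
of them, including the end-point, from the unitarity of the propagator and the
pointwise decay of its kernel. Their argument also applies to the harmonic
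oscillator on bounded time intervals.

Ben Sa\"{\i}d, Kobayashi and {\O}rsted~\cite{BKO} placed the harmonic oscillator in
a family with two parameters. Fix a reduced root system $\cR\subset\R^n$, a
non-negative multiplicity function $k$ on $\cR$ and a number $a>0$, and let
$\Delta_k$ be the Dunkl Laplacian. Their $(k,a)$-generalized Laguerre operator is
\[
H_{k,a}=a^{-1}\bigl(-|x|^{2-a}\Delta_k+|x|^a\bigr).
\]
Strichartz estimates for $a=1$ and $a=2$ were obtained in \cite{B} and \cite{M}. For
general $a$, the kernel of $e^{-itH_{k,a}}$ involves a series of Bessel functions and
Gegenbauer polynomials, and the problem is to capture the cancellation in this
series. Taira and Tamori~\cite{TT} solved it by a method modeled on that of Ionescu
and Jerison~\cite{IJ}. They establish symbol estimates of all orders for both
families of special functions, split the sum into three regions, and apply
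stationary phase arguments that are uniform in several parameters. Taira~\cite{Ta}
later used the same method on cones over spheres. Related estimates on more general
cones were proved by Jia and Zhang~\cite{JZ} with microlocal tools.

A second line of work sums the series under an integral sign. Ford~\cite{F} did so
on two-dimensional flat cones with Schl\"afli's contour integral. An approach along
his lines is announced in \cite{TT} for a later paper, which to our knowledge has
not appeared. For $k\equiv0$, Constales, De Bie and Lian~\cite{CDL} computed the
Laplace transform of the series in closed form, and deduced its boundedness when
$2/a$ is an integer. From their formula, De Bie, Lian and Maes~\cite{DLM} obtained
polynomial bounds for rational $a$ and even $n$, uniform bounds outside an angular
region for $a>1$, and uniform bounds for certain rational $a$ when $n=2$.

The purpose of this paper is to show that the Laplace transform gives the whole
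theorem of Taira and Tamori in a few pages. The transform itself is that of
\cite{CDL}. Our contribution is the way its inverse is estimated, which rests on
two elementary inequalities for hyperbolic functions (Lemmas~\ref{lem:der}
and~\ref{lem:lower}). No result of \cite{TT} is used in the proof.

\subsection{Main theorem}

Put
\[
b=\frac2a,\qquad \nu=\frac12\Bigl(n-2+\sum_{\alpha\in\cR}k(\alpha)\Bigr),\qquad
\sigma=1+b\nu .
\]
For $n=1$ we identify $k$ with its value, so that $\nu=k-\frac12$. All spaces $L^q$
on $\R^n$ are taken with respect to the measure
\[
|x|^{a-2}\prod_{\alpha\in\cR}|\langle\alpha,x\rangle|^{k(\alpha)}\,dx,
\]
which is homogeneous of degree $a\sigma$. If $\sigma>0$, then $H_{k,a}$ has a
self-adjoint realization on $L^2$ with an orthonormal basis of eigenfunctions
\cite[Corollary~3.22]{BKO}, and we always use this realization. We call
$(p,q)\in[2,\infty]^2$ \emph{$\sigma$-admissible} if $1/p+\sigma/q=\sigma/2$ and
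$(p,q,\sigma)\ne(2,\infty,1)$.

\begin{Theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $n=1$ and $a\ge2-4k$;
\item[(B)] $n\ge2$, and either $0<a\le1$ or $a=2$;
\item[(C)] $n\ge2$, $1<a<2$ and $k\equiv0$.
\end{itemize}
Let $(p,q)$, $(p_1,q_1)$, $(p_2,q_2)$ be $\sigma$-admissible, with
$(p_1,p_2)\ne(2,2)$ in case {\rm(C)}. For every $T>0$ there is $C>0$ such that
\begin{align}
\|e^{-itH_{k,a}}u\|_{L^p([-T,T];L^q)}&\le C\|u\|_{L^2},\label{eq:hom}\\
\Bigl\|\int_0^te^{-i(t-s)H_{k,a}}f(s)\,ds\Bigr\|_{L^{p_1}([-T,T];L^{q_1})}
&\le C\|f\|_{L^{p_2^*}([-T,T];L^{q_2^*})}.\label{eq:inhom}
\end{align}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem~1.1]{TT}. In case (C), the statement there requires both
$p_1\ne2$ and $p_2\ne2$. Here one of the two pairs may be the end-point.
\end{Remark}

The global estimates of \cite[Theorem~1.3]{TT} follow by a change of variables.

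\begin{Theorem}\label{thm:global}
Under the hypotheses of Theorem~{\rm\ref{thm:main}}, the estimates \eqref{eq:hom}
and \eqref{eq:inhom} hold with $-|x|^{2-a}\Delta_k$ in place of $H_{k,a}$ and $\R$ in
place of $[-T,T]$.
\end{Theorem}

\subsection{Key theorem}

Let $J_\lambda$ be the Bessel function and $C_m^\nu$ the Gegenbauer polynomial. Set
\[
\tilde I_\lambda(w)=\sum_{l=0}^\infty\frac{(w/2)^{2l}}{l!\,\Gamma(\lambda+l+1)},\qquad
Z_m^\nu(\cos\f)=\frac{m+\nu}{\nu}\,C_m^\nu(\cos\f).
\]
For $\nu=0$ the latter means its limit, so $Z_0^0=1$ and $Z_m^0(\cos\f)=2\cos m\f$
for $m\ge1$. For $b>0$, $\nu\ge0$, $\re w\ge0$ and $\f\in[0,\pi]$, define
\[
\sI(b,\nu;w;\cos\f)=\Gamma(b\nu+1)\sum_{m=0}^\infty\Bigl(\frac w2\Bigr)^{bm}
\tilde I_{b(m+\nu)}(w)\,Z_m^\nu(\cos\f),
\]
with principal powers. Since $\tilde I_\lambda(\pm iy)=(y/2)^{-\lambda}J_\lambda(y)$
for $y>0$, we have
\begin{equation}\label{eq:sum}
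\sI(b,\nu;-iy;\cos\f)=\Gamma(b\nu+1)\Bigl(\frac y2\Bigr)^{-b\nu}
\sum_{m=0}^\infty e^{-\frac{\pi i}2bm}J_{b(m+\nu)}(y)\,Z_m^\nu(\cos\f).
\end{equation}
The value at $w=iy$ is the complex conjugate of \eqref{eq:sum}, and the value at
$w=0$ is $1$.

We recall the formula for the propagator from \cite[Theorem~C, (4.50), (4.52) and
Proposition~4.29]{BKO}. For $0<|t|<\pi$, the operator $e^{-itH_{k,a}}$ has the
integral kernel
\begin{equation}\label{eq:kernel}
K_t(x,x')=c_{k,a}\,\frac{e^{\frac ia(|x|^a+|x'|^a)\cot t}}{(i\sin t)^\sigma}\,h_t(x,x'),
\end{equation}
where $c_{k,a}$ is a constant. With $w=2(|x||x'|)^{a/2}/(ia\sin t)$ and
$\hat x=x/|x|$, the last factor is
\begin{equation}\label{eq:h}
h_t(x,x')=
\begin{cases}
\displaystyle\int\sI(b,\nu;w;\xi\cdot\hat x')\,d\mu^k_{\hat x}(\xi),& n\ge2,\\[8pt]
\Gamma(\sigma)\bigl(\tilde I_{\sigma-1}(w)+\sgn(xx')(w/2)^b\,\tilde I_{\sigma-1+b}(w)\bigr),& n=1.
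\end{cases}
\end{equation}
Here $\mu^k_{\hat x}$ is a probability measure on the closed unit ball, and it is the
point mass at $\hat x$ when $k\equiv0$.

The difficulty in Theorem~\ref{thm:main} therefore lies in the following bounds.

\begin{Theorem}\label{thm:key}
Let $b>0$ and $\nu\ge0$. The estimate
\begin{equation}\label{eq:key}
|\sI(b,\nu;-iy;\cos\f)|\le C(1+|y|)^{(\kappa-b)\nu}\qquad(y\in\R)
\end{equation}
holds, with $C$ independent of $y$ and $\f$, in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa=1$, $0<b<2$ and $\f\in[0,\pi-\e]$, for a fixed $\e>0$. If $b\le1$,
then $\e=0$ is allowed.
\item[(ii)] $\kappa=2$ and $\f\in[0,\pi]$.
\end{itemize}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem~1.4]{TT}, except that $\e=0$ is allowed there only for $b=1$.
The counterpart on cones of the case $b<1$, $\e=0$ is in \cite{JZ,Ta}.
\end{Remark}

\subsection{Idea of the proof}

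The Laplace transform of $J_\lambda$ is an exponential function of the order
$\lambda$. It therefore turns \eqref{eq:sum} into the generating function of the
$Z_m^\nu$. In this way $\sI$ becomes a constant multiple of
\[
y^{-b\nu-1}\int_{\R+i\eta}e^{-iyz}\bigl(F''-\nu(F')^2\bigr)Q^{-\nu}\,dz,\qquad
Q(z)=2\cosh(b\operatorname{arcosh}z)-2\cos\f,\quad F=\log Q,
\]
where $\eta>0$ is arbitrary. We choose $\eta=1/y$, just as one chooses the radius
$1-1/m$ in Cauchy's estimate for the $m$-th coefficient of a power series. Then
$|e^{-iyz}|=e$, and we take absolute values under the integral.

To see why this is enough, suppose that $b$ is an integer. Then $Q$ is a shifted
Chebyshev polynomial of degree $b$, whose zeros $v_j$ are real. Hence
$F'=\sum_j(z-v_j)^{-1}$, the integral of $|F''|+|F'|^2$ is $O(y)$, and
$|Q|\ge(2/y)^{b}$ on the line. It follows that $\sI$ is bounded. Section~\ref{sec:est}
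supplies the two corresponding estimates for arbitrary $b$. The number $\kappa$ in
\eqref{eq:key} bounds the multiplicity of the zeros of $Q$ in $(-1,1)$. For $b<2$, a
double zero occurs only if $\f=\pi$, which explains the restriction in (i).

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on fixed parameters such
as $b$, $\nu$, $\e$, $T$ and the exponents. In particular, $C$ never depends on $y$,
$z$ or $\f$. The H\"older conjugate of $p$ is $p^*$.

The map $\cosh$ is biholomorphic from $\{\re\zeta>0,\ 0<\im\zeta<\pi\}$ onto the upper
half-plane $\C_+$. For $z\in\C_+$ we always write
\begin{equation}\label{eq:coord}
z=\cosh\zeta,\qquad\zeta=\rho+i\theta,\qquad\rho>0,\quad0<\theta<\pi,\qquad
\eta=\im z=\sinh\rho\,\sin\theta .
\end{equation}
A prime on a function of $z$ denotes $d/dz=(\sinh\zeta)^{-1}d/d\zeta$.

\section{Preliminary}

\subsection{The generating function}

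For $\nu\ge0$ and $|r|<1$,
\begin{equation}\label{eq:gen}
\sum_{m=0}^\infty Z_m^\nu(\cos\f)\,r^m=\frac{1-r^2}{(1-2r\cos\f+r^2)^{\nu+1}} .
\end{equation}
For $\nu>0$, this follows by applying $1+\nu^{-1}r\partial_r$ to
$\sum_mC_m^\nu(\cos\f)r^m=(1-2r\cos\f+r^2)^{-\nu}$. For $\nu=0$, it is the Poisson
kernel of the disk. In particular,
\begin{equation}\label{eq:abs}
\sum_{m=0}^\infty(1+m)|Z_m^\nu(\cos\f)|\,r^m<\infty\qquad(0<r<1).
\end{equation}

\subsection{An integral formula for Bessel functions}

\begin{Lemma}\label{lem:bessel}
Let $\lambda\ge0$ and $E_\lambda(z)=e^{-\lambda\zeta}/\sinh\zeta$. For $y,\eta>0$,
\begin{equation}\label{eq:bessel}
y\,e^{-\frac{\pi i}2\lambda}J_\lambda(y)=\frac1{2\pi}\int_{\R+i\eta}e^{-iyz}E_\lambda'(z)\,dz .
\end{equation}
Moreover, if $\sinh\rho_0=\eta$, then
\begin{equation}\label{eq:dom}
|E_\lambda'(z)|\le\frac{(\lambda+\coth\rho_0)\,e^{-\lambda\rho_0}}{|z^2-1|}\qquad(z\in\R+i\eta).
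\end{equation}
\end{Lemma}

\begin{proof}
We have $E_\lambda'=-(\lambda+\coth\zeta)e^{-\lambda\zeta}/(z^2-1)$. This gives
\eqref{eq:dom}, because $|\coth\zeta|\le\coth\rho$ and $\rho\ge\rho_0$ on the line.

The Laplace transform of $J_\lambda$ is given by \cite[Section~13.2]{W}
\[
\int_0^\infty e^{-y\sinh\omega}J_\lambda(y)\,dy=\frac{e^{-\lambda\omega}}{\cosh\omega}
\qquad\bigl(\re\omega>0,\ |\im\omega|<\tfrac\pi2\bigr).
\]
Take $\omega=\zeta-\pi i/2$, so that $\sinh\omega=-iz$ and $\cosh\omega=-i\sinh\zeta$.
We obtain $\int_0^\infty e^{iyz}e^{-\frac{\pi i}2\lambda}J_\lambda(y)\,dy=iE_\lambda(z)$.
Differentiation in $z$ gives
\[
\int_0^\infty e^{iyz}\,y\,e^{-\frac{\pi i}2\lambda}J_\lambda(y)\,dy=E_\lambda'(z).
\]
The function $1_{y>0}\,ye^{-\eta y}J_\lambda(y)$ is continuous and integrable, and its
Fourier transform is integrable by \eqref{eq:dom}. Fourier inversion yields
\eqref{eq:bessel}.
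\end{proof}

\section{Integral representation of the sum}

Fix $b>0$, $\nu\ge0$ and $\f\in[0,\pi]$. For $z\in\C_+$, put $r=e^{-b\zeta}$ and
\begin{equation}\label{eq:Q}
Q(z)=2\cosh b\zeta-2\cos\f=e^{b\zeta}(1-re^{i\f})(1-re^{-i\f}).
\end{equation}
Since $|r|<1$, the principal logarithm defines a holomorphic function
\[
F(z)=b\zeta+\log(1-re^{i\f})+\log(1-re^{-i\f})
\]
on $\C_+$ with $e^F=Q$. The next formula is the inverted form of
\cite[Theorem~4]{CDL}, for all $\nu\ge0$ and after one integration by parts.

\begin{Proposition}\label{prop:rep}
For all $y,\eta>0$,
\[
\sI(b,\nu;-iy;\cos\f)=\frac{2^{b\nu}\Gamma(b\nu+1)e^{\frac{\pi i}2b\nu}}{2\pi b\,y^{b\nu+1}}
\int_{\R+i\eta}e^{-iyz}\bigl(F''-\nu(F')^2\bigr)e^{-\nu F}\,dz .
\]
\end{Proposition}

\begin{proof}
Insert \eqref{eq:bessel} with $\lambda=b(m+\nu)$ into \eqref{eq:sum}. By
\eqref{eq:abs} and \eqref{eq:dom}, we may sum under the integral. By \eqref{eq:gen},
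\[
\sum_{m=0}^\infty Z_m^\nu(\cos\f)E_{b(m+\nu)}(z)
=\frac{e^{-\nu F}}{\sinh\zeta}\cdot\frac{1-r^2}{1-2r\cos\f+r^2}
=\frac{2\sinh b\zeta}{Q\sinh\zeta}\,e^{-\nu F}=\frac1b\,F'e^{-\nu F}.
\]
This series converges locally uniformly in $\C_+$, so it can be differentiated term
by term. The derivative of the right-hand side is
$b^{-1}(F''-\nu(F')^2)e^{-\nu F}$.
\end{proof}

\section{Estimates of the integrand}\label{sec:est}

\subsection{Derivatives of $F$}

\begin{Lemma}\label{lem:der}
For $\eta>0$ and $\f\in[0,\pi]$,
\[
\int_{\R+i\eta}\bigl(|F'|^2+|F''|\bigr)\,|dz|\lesssim\eta^{-1}.
\]
\end{Lemma}

\begin{proof}
From $Q=4\sinh\frac{b\zeta+i\f}2\sinh\frac{b\zeta-i\f}2$ we get
\[
F'=\frac g{\sinh\zeta},\qquad F''=\frac{\partial_\zeta g-g\coth\zeta}{\sinh^2\zeta},
\qquad\text{where}\quad g=\frac b2\sum_\pm\coth\frac{b\zeta\pm i\f}2 .
\]
The poles of these three hyperbolic cotangents form the set
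$P=i\pi\Z\cup\frac ib(\pm\f+2\pi\Z)$. Put $\delta=\min(1,\dist(\zeta,P))$. For every
$\omega\in\C$,
\[
|\sinh\omega|^2=\sinh^2(\re\omega)+\sin^2(\im\omega)\ge(2/\pi)^2\dist(\omega,i\pi\Z)^2 .
\]
Since $\coth^2\omega=1+\sinh^{-2}\omega$ and
$\partial_\omega\coth\omega=-\sinh^{-2}\omega$, it follows that
\begin{equation}\label{eq:coth}
|g|+|\coth\zeta|\lesssim\delta^{-1},\qquad|\partial_\zeta g|\lesssim\delta^{-2}.
\end{equation}
Hence $|F'|^2+|F''|\lesssim|\delta\sinh\zeta|^{-2}$.

Let $\zeta_0$ be a point of $P$ nearest to $\zeta$. We claim that
\begin{equation}\label{eq:claim}
|z-\cosh\zeta_0|\lesssim\delta|\sinh\zeta| .
\end{equation}
By \eqref{eq:coth}, we have $\delta|\cosh\zeta|\lesssim|\sinh\zeta|$. If $\delta=1$,
then $|\sinh\zeta|\ge2/\pi$, and \eqref{eq:claim} follows from
$|z-\cosh\zeta_0|\le|\cosh\zeta|+1$. If $\delta<1$, then $|\zeta_0-\zeta|=\delta$, and
the addition formula gives
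\[
|\cosh\zeta_0-z|
=\bigl|\cosh\zeta\,(\cosh(\zeta_0-\zeta)-1)+\sinh\zeta\,\sinh(\zeta_0-\zeta)\bigr|
\lesssim\delta^2|\cosh\zeta|+\delta|\sinh\zeta| .
\]
This proves the claim.

As $P\subset i\R$ contains $0$ and $i\pi$, the point $\zeta_0$ lies in
$P_0=P\cap i[0,\pi]$. Therefore
\[
|F'(z)|^2+|F''(z)|\lesssim\sum_{\zeta_1\in P_0}|z-\cosh\zeta_1|^{-2}.
\]
The set $P_0$ has at most $b+4$ elements. Each $\cosh\zeta_1$ is real, so each term
has integral $\pi/\eta$ over $\R+i\eta$.
\end{proof}

\subsection{Lower bounds for $Q$}

\begin{Lemma}\label{lem:lower}
In each case of Theorem~{\rm\ref{thm:key}}, we have
\[
|Q(z)|\gtrsim\eta^\kappa(1+\eta)^{b-\kappa}\qquad(z\in\C_+,\ \eta=\im z).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:Q},
\begin{equation}\label{eq:crude}
|Q|\ge e^{b\rho}(1-e^{-b\rho})^2=4\sinh^2(b\rho/2).
\end{equation}
If $\rho\ge1$, this gives $|Q|\gtrsim e^{b\rho}\ge(1+\sinh\rho)^b\ge(1+\eta)^b$, which
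suffices. So let $\rho\le1$. Then $\eta\le2\rho\sin\theta\le2$ by \eqref{eq:coord},
and we have to show $|Q|\gtrsim\eta^\kappa$. In case (ii), this follows at once from
\eqref{eq:crude}.

In case (i), we use
\[
\tfrac12\re Q=\cosh b\rho\,\cos b\theta-\cos\f,\qquad
\tfrac12\im Q=\sinh b\rho\,\sin b\theta .
\]
The second identity gives $|Q|\gtrsim\rho\sin\theta\gtrsim\eta$ whenever
\begin{equation}\label{eq:sin}
|\sin b\theta|\gtrsim\sin\theta .
\end{equation}
If $b\le1$, then $\sin b\theta\ge b\sin\theta$ by concavity, and we are done for every
$\f$. Let $1<b<2$, and assume as we may that $0<\e\le\pi/2$. If
$|b\theta-\pi|\ge\e/2$, then $b\theta\in(0,b\pi)$ stays a fixed distance away from
$\pi$ and $2\pi$. Thus $|\sin b\theta|\gtrsim\theta$, and \eqref{eq:sin} holds. If
$|b\theta-\pi|<\e/2$, then $\cos b\theta\le-\cos(\e/2)$ and $-\cos\f\le\cos\e$. Hence
\[
\tfrac12\re Q\le\cos\e-\cos(\e/2)<0,
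\]
and $|Q|\gtrsim1\gtrsim\eta$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem \ref{thm:key}}

By complex conjugation, and since $\sI=1$ at $y=0$, we may assume $y>0$. Take
$\eta=1/y$ in Proposition~\ref{prop:rep}. On the line of integration we have
$|e^{-iyz}|=e$, and Lemma~\ref{lem:lower} gives
\[
|e^{-\nu F}|=|Q|^{-\nu}\lesssim y^{b\nu}(1+y)^{(\kappa-b)\nu}.
\]
By Lemma~\ref{lem:der}, the integral of $|F''|+\nu|F'|^2$ is $O(y)$. Consequently,
\[
|\sI(b,\nu;-iy;\cos\f)|\lesssim y^{-b\nu-1}\cdot y\cdot y^{b\nu}(1+y)^{(\kappa-b)\nu}
=(1+y)^{(\kappa-b)\nu}.\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:main}}

The rest of the argument is standard and follows the outline of
\cite[Section~6.2]{TT}, with orthants in place of a partition of unity. We need two
general results.

\begin{Theorem}[{Keel--Tao \cite[Theorem~1.2]{KT}}]\label{thm:KT}
Let $\sigma>0$, and let $U(t)$, $t\in\R$, be uniformly bounded operators on the $L^2$
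space of a measure space. Suppose that
$\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-\sigma}$ for $t\ne s$. Then, for all
$\sigma$-admissible pairs,
\[
\|U(t)u\|_{L^p(\R;L^q)}\lesssim\|u\|_{L^2},\qquad
\Bigl\|\int_{s<t}U(t)U(s)^*f(s)\,ds\Bigr\|_{L^{p_1}(\R;L^{q_1})}
\lesssim\|f\|_{L^{p_2^*}(\R;L^{q_2^*})}.
\]
\end{Theorem}

\begin{Lemma}[{Christ--Kiselev \cite{CK}; see \cite[Lemma~2.4]{T}}]\label{lem:CK}
Let $X$, $Y$ be Banach spaces, $I$ an interval, and $G(t,s)\colon X\to Y$ a
norm-continuous family of bounded operators for $t,s\in I$. Let
$1\le r_1<r_2\le\infty$. If $f\mapsto\int_IG(t,s)f(s)\,ds$ has norm at most $A$ from
$L^{r_1}(I;X)$ to $L^{r_2}(I;Y)$, then the same integral restricted to $s<t$ has norm
at most $C_{r_1,r_2}A$.
\end{Lemma}

Write $H=H_{k,a}$. Let $\Gamma=\R^n$ in cases (A) and (B), and let $\Gamma$ be any of
the $2^n$ open orthants in case (C).

First, we prove the dispersive estimate
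\begin{equation}\label{eq:disp}
|K_t(x,x')|\lesssim|t|^{-\sigma}\qquad\bigl(0<|t|\le\pi/2,\ x,x'\in\Gamma\setminus\{0\}\bigr).
\end{equation}
By \eqref{eq:kernel}, it suffices to bound the function $h_t$ in \eqref{eq:h}.

In case (A) we have $\sigma\ge1/2$. For fixed $\lambda$, the function $J_\lambda(y)$
is $O(y^\lambda)$ at $0$ and $O(y^{-1/2})$ at infinity. With $y=|w|$, this gives
\[
|h_t|\lesssim y^{1-\sigma}\bigl(|J_{\sigma-1}(y)|+|J_{\sigma-1+b}(y)|\bigr)
\lesssim(1+y)^{\frac12-\sigma}\le1 .
\]
In case (B) we have $\nu\ge0$, and $b\ge2$ or $b=1$. Then $\sI$ is bounded for all
$\f$, by Theorem~\ref{thm:key}\,(ii) or (i) respectively. Hence $h_t$ is bounded,
because $\mu^k_{\hat x}$ is a probability measure. In case (C) we have $\nu\ge0$,
$1<b<2$ and $h_t=\sI(b,\nu;w;\hat x\cdot\hat x')$. Two points of the same orthant
satisfy $\hat x\cdot\hat x'\ge0$, so Theorem~\ref{thm:key}\,(i) applies with
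$\e=\pi/2$. This proves \eqref{eq:disp}.

Next, divide $[-T,T]$ into finitely many intervals $I$ of length at most $\pi/2$. By
\eqref{eq:disp}, Theorem~\ref{thm:KT} applies to
$U(t)=1_I(t)1_\Gamma(x)e^{-itH}$. Summing over $I$ and $\Gamma$, we obtain
\eqref{eq:hom}.

Finally, we prove \eqref{eq:inhom}. By density, we may assume that $f$ also belongs
to $L^1([-T,T];L^2)$. Let $\Pi$ be any orthogonal projection on $L^2$. Composing
\eqref{eq:hom} for $(p_1,q_1)$ with $\Pi$ and with the dual of \eqref{eq:hom} for
$(p_2,q_2)$, we get
\begin{equation}\label{eq:full}
\Bigl\|e^{-itH}\,\Pi\int_Je^{isH}f(s)\,ds\Bigr\|_{L^{p_1}([-T,T];L^{q_1})}
\lesssim\|f\|_{L^{p_2^*}([-T,T];L^{q_2^*})},
\end{equation}
uniformly in $\Pi$ and in the interval $J\subset[-T,T]$. Since
$\int_0^t=\int_{-T}^t-\int_{-T}^0$, it remains to estimate
\[
Rf(t)=\int_{-T}^te^{-i(t-s)H}f(s)\,ds .
\]

In cases (A) and (B), let $t\in I=[t_0,t_1]$ and split this integral at $t_0$. The
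part over $[-T,t_0]$ is controlled by \eqref{eq:full} with $\Pi=1$. The part over
$[t_0,t]$ is controlled by the second estimate of Theorem~\ref{thm:KT}, since
$\Gamma=\R^n$.

In case (C), we have $p_2^*<p_1$. Let $\Pi_N$ project onto the first $N$ vectors of an
orthonormal basis of eigenfunctions of $H$. By \eqref{eq:hom}, these eigenfunctions
belong to $L^{q_1}\cap L^{q_2}$. Thus $G(t,s)=e^{-itH}\Pi_Ne^{isH}$ is norm-continuous
from $L^{q_2^*}$ to $L^{q_1}$. Lemma~\ref{lem:CK} and \eqref{eq:full} give the
required bound for $\Pi_NRf$, uniformly in $N$. Since $\Pi_NRf(t)\to Rf(t)$ in $L^2$
for every $t$, Fatou's lemma gives the bound for $Rf$. \qed

\subsection{Proof of Theorem \ref{thm:global}}

As in \cite[Section~6.3]{TT}, we use the lens transform. After rescaling time, it
suffices to treat $V(t)=e^{it|x|^{2-a}\Delta_k/a}$. Let
\[
\mathbf e^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
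\mathbf e^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\mathbf h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
By \cite[Theorem~3.30]{BKO}, the universal cover of $\mathrm{SL}(2,\R)$ has a unitary
representation on $L^2$ in which $\exp(t\mathbf e^+)$, $\exp(t\mathbf e^-)$,
$\exp(t\mathbf h)$ and $\exp(t(\mathbf e^--\mathbf e^+))$ act by $e^{it|x|^a/a}$,
$V(t)$, $u\mapsto e^{t\sigma}u(e^{2t/a}\,\cdot)$ and $e^{-itH}$, respectively. For
$t=\tan\tau$ with $|\tau|<\pi/2$, the matrix identity
\[
\exp(\tau(\mathbf e^--\mathbf e^+))=\exp(-t\mathbf e^+)
\exp\bigl(\tfrac12\log(1+t^2)\,\mathbf h\bigr)\exp(t\mathbf e^-)
\]
lifts to the cover by continuity in $\tau$. Hence
\[
e^{-i\tau H}=M_tV(t),\qquad
M_tu(x)=e^{-it|x|^a/a}(1+t^2)^{\sigma/2}\,u\bigl((1+t^2)^{1/a}x\bigr).
\]
For a $\sigma$-admissible pair $(p,q)$, the homogeneity of the measure gives
\[
\|M_tu\|_{L^q}=(1+t^2)^{1/p}\|u\|_{L^q},\qquad
\|M_tu\|_{L^{q^*}}=(1+t^2)^{-1/p}\|u\|_{L^{q^*}} .
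\]
Put $I_0=(-\pi/2,\pi/2)$ and $\tilde f(\tau)=(1+t^2)M_tf(t)$. Since
$dt=(1+t^2)\,d\tau$, we have
\[
\|M_tv(t)\|_{L^p_\tau(I_0;L^q)}=\|v\|_{L^p(\R;L^q)},\qquad
\|\tilde f\|_{L^{p^*}(I_0;L^{q^*})}=\|f\|_{L^{p^*}(\R;L^{q^*})}
\]
for any $v$ and $f$, and
\[
M_t\int_0^tV(t-s)f(s)\,ds=\int_0^\tau e^{-i(\tau-\tau')H}\tilde f(\tau')\,d\tau' .
\]
Both estimates now follow from Theorem~\ref{thm:main} with $T=\pi/2$. \qed

\end{document}
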